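# Controlling the False Discovery Rate under Arbitrary Unknown Gaussian Correlation Using the $z$-Scores Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benjamini–Hochberg (BH) procedure is now known to exceed its nominal false discovery rate (FDR) for correlated two-sided Gaussian tests. When the correlation matrix is unknown, the available remedies lower the level, and they do so even if the tests happen to be independent. We show that this loss is avoidable when the signals are sparse. We construct two procedures that use a single vector of $z$-scores and one uniform random number. Both control the FDR in finite samples, for every mean vector and every correlation matrix. Under weak dependence and mild sparsity, the first returns the BH rejection set at level $\{1-o(1)\}q$ with probability tending to one. It always contains the Benjamini–Yekutieli rejection set at that level. The second also accommodates a small but non-vanishing fraction of signals, where the Benjamini–Yekutieli procedure loses all its power. The proofs show that any dependence capable of harming a slightly randomized BH procedure is detected by the mean square of the $z$-scores.

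*Keywords:* anti-concentration, Benjamini–Hochberg procedure, empirical null, false discovery rate, multiple testing, unknown correlation.

## 1 Introduction

### 1.1 Overview

The procedure of Benjamini and Hochberg (1995) controls the FDR for independent $p$-values. It also does so under positive regression dependence (Benjamini and Yekutieli, 2001). Two-sided tests of correlated normal means generally satisfy neither condition, although BH was long believed to be valid for them.

Dobriban (2026) disproved this belief. Lei (2026) then showed that the worst-case FDR exceeds the nominal level $q$ for every $q$, by a factor that diverges as $q\to0$. Even the case in which all null hypotheses are true is only partly understood (Zhang, 2026).

### 1.2 Multiple testing under unknown correlation

Existing guarantees fall into three groups.

The first group uses knowledge of the dependence. It includes knockoff methods (Barber and Candès, 2015; Sarkar and Tang, 2022), conditional calibration (Fithian and Lei, 2022), factor adjustment (Fan, Han and Gu, 2012), and the covariance-adaptive bounds of Ghosh and Sarkar (2026). The Gaussian two-sided procedure of Ramdas (2026) requires nonnegative covariances.

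The second group assumes weak dependence and proves asymptotic validity, usually with conditions on the signals as well (Storey, Taylor and Siegmund, 2004; Liu and Shao, 2014). These results give no protection if the assumption is wrong.

The third group makes no assumption on the correlation and pays by lowering the level. The Benjamini–Yekutieli (BY) procedure divides $q$ by about $\log m$, where $m$ is the number of tests. Xu and Ramdas (2023) improve BY by randomization. For Gaussian statistics, Wei (2026) establishes FDR consistency of BH uniformly over the dependence, so a correction that is free of $m$ exists. By Lei's theorem, however, every fixed correction of the level must be a real one, and its relative size is unbounded as $q\to0$.

### 1.3 The problem, the framework, and our contributions

These results leave the following question open.

> Can a procedure that sees only the $z$-scores control the FDR under every Gaussian correlation matrix, and still make the BH discoveries when the dependence is in fact weak?

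The obstacle is that one vector cannot estimate an $m\times m$ matrix. Moreover, non-null statistics with arbitrary means and correlations could conceivably disguise the dependence among the nulls.

We answer the question affirmatively for sparse signals. Sparsity and weak dependence enter only the power statements. The FDR guarantee needs neither. The argument has two parts.

First, BH at a slightly randomized level is valid whenever the largest eigenvalue of the correlation matrix of the nulls is below $m/\mathrm{polylog}(m)$. This holds for arbitrary non-null means, and for arbitrary dependence between nulls and non-nulls.

Second, if that eigenvalue is larger, the mean square of the $z$-scores is unlikely to be close to one. No configuration of the non-nulls can prevent this.

We therefore report the BH rejections when a truncated mean square is close to one, and fall back on BY otherwise.

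The dispersion of the $z$-scores was proposed as a diagnostic for correlation by Efron (2007); see also Azriel and Schwartzman (2015). Our contribution is to turn this diagnostic into an FDR guarantee that is uniform over all Gaussian models. The proof conditions on the part of the data that is independent of one null statistic, as in Fithian and Lei (2022). It extends the monotone-threshold argument of Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008). The anti-concentration step is an elementary case of the phenomenon studied by Carbery and Wright (2001).

### 1.4 Notation and organization

Write $[m]=\{1,\dots,m\}$ and $H=\sum_{j=1}^m j^{-1}$, and let $I(\cdot)$ be the indicator function. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $G(z)=2\{1-\Phi(z)\}$ and $z_t=G^{-1}(t)$. We use the standard bounds
$$
G(z)\le e^{-z^2/2},\qquad -G'(z)/G(z)\le z+1\qquad(z\ge0).\tag{1}
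$$

Section 2 describes the procedures, Section 3 states the results, and Section 4 discusses their limitations. All proofs are in the Supplementary Material.

## 2 Methodology

### 2.1 Setting and background

We observe $X\sim N(\theta,\Sigma)$ in $\mathbb R^m$. The mean $\theta$ and the correlation matrix $\Sigma$ are unknown, and $\Sigma$ may be singular. We test $\theta_j=0$ with the two-sided $p$-value $p_j=G(|X_j|)$. Let $\mathcal H_0=\{j:\theta_j=0\}$. For a rejection set $\mathcal R$, define
$$
\mathrm{FDP}(\mathcal R)=\frac{|\mathcal R\cap\mathcal H_0|}{|\mathcal R|\vee1},\qquad \mathrm{FDR}=\mathbb E\{\mathrm{FDP}(\mathcal R)\}.
$$

For $x\in\mathbb R^m$ and $\alpha\in(0,1)$, let
$$
N(t;x)=\#\{j:G(|x_j|)\le t\},\qquad \tau_\alpha(x)=\max\{t\ge0:\alpha N(t;x)\ge mt\}.
$$
The threshold $\tau_\alpha(x)$ is at most $\alpha$. It is nondecreasing in $\alpha$ and in each $|x_j|$. By maximality,
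$$
\alpha N(t;x)\le mt\quad\text{for all }t\ge\tau_\alpha(x),\qquad\text{with equality at }t=\tau_\alpha(x).\tag{2}
$$
The BH rejection set at level $\alpha$ is $\mathcal R_\alpha=\{j:p_j\le\tau_\alpha(X)\}$. Benjamini and Yekutieli (2001) prove that, under any dependence,
$$
\mathbb E\{\mathrm{FDP}(\mathcal R_{\alpha/H})\}\le\alpha.\tag{3}
$$

### 2.2 A dispersion check

Fix a target level $q\in(0,1/2]$ and a slack parameter $\gamma\in(0,1/10]$. For a depth $L\ge4$, put
$$
\eta=\eta(L)=q^2\Big(\frac{\gamma}{4L}\Big)^9,\qquad b=\{6\log(1/\eta)\}^{1/2},
$$
and define
$$
D_L=\bigg|\frac1m\sum_{j=1}^mX_j^2I(|X_j|\le b)-1\bigg|+\frac{b^2}m\sum_{j=1}^mI(|X_j|>b).
$$
We say that the data *pass the check at depth $L$* if $D_L\le\eta(L)$. Passing will justify BH thresholds as small as $e^{-L}$. The truncation at $b$ prevents a few very strong signals from causing a failure. Note that $\eta(L)<10^{-10}$.

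### 2.3 Two procedures

Let $\xi$ be uniform on $[0,1]$ and independent of $X$. Put
$$
L_0=\log\{3/(\gamma q)\}>4,\qquad L_*=L_0+2\log m.
$$

**Algorithm 1** (one check).

- **Step 1.** Set $\alpha=(1-5\gamma)\,q\,e^{-\gamma\xi}H/(H+1)$.
- **Step 2.** If the data pass the check at depth $L_*$, return $\mathcal R_\alpha$.
- **Step 3.** Otherwise return $\mathcal R_{\alpha/H}$.

When BH makes many discoveries, its threshold is large and a coarser check suffices. The second procedure exploits this. Let $\mathcal L=\{2^kL_0:k=0,1,\dots\}\cap[L_0,2L_*]$.

**Algorithm 2** (check adapted to the threshold).

- **Step 1.** Set $\alpha=(1-5\gamma)\,q\,e^{-\gamma\xi}$.
- **Step 2.** If some $L\in\mathcal L$ satisfies $\tau_\alpha(X)\ge e^{-L}$ and the data pass the check at depth $L$, return $\mathcal R_\alpha$.
- **Step 3.** Otherwise return $\mathcal R_{\gamma q/H}$.

In Algorithm 2 we have $(1-6\gamma)q\le\alpha\le q$, so $\mathcal R_{(1-6\gamma)q}\subseteq\mathcal R_\alpha\subseteq\mathcal R_q$ for every value of $\xi$.

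## 3 Theoretical guarantees

### 3.1 Overview

The FDR statements assume only the model of Section 2.1. The power statements involve two further quantities,
$$
\nu=\frac1m\sum_{j=1}^m\min(\theta_j^2,1),\qquad r=\frac1{m^2}\sum_{i,j=1}^m|\Sigma_{ij}|.
$$
The quantity $\nu$ is at most the fraction of non-nulls, and $r=1/m$ under independence. Neither is known to the procedures.

**Condition 1.** For all large $m$, $\nu\le(\log m)^{-10}$ and $r\le(\log m)^{-19}$.

Condition 1 allows $m^{1-\beta}$ signals for any $\beta>0$, with no lower or upper bound on their sizes.

### 3.2 Main results

**Theorem 1.** *For every $m$, $\theta$ and $\Sigma$, Algorithm 1 has $\mathrm{FDR}\le q$.*

**Theorem 2.** *For every $m$, $\theta$ and $\Sigma$, Algorithm 2 has $\mathrm{FDR}\le q$.*

**Theorem 3.** *Fix $q$.*

*(i) Run Algorithm 1 with $\gamma=\min(1/10,1/\log\log m)$. Then $\alpha/q\to1$ uniformly in $\xi$, and the output always contains the BY rejection set at level $\alpha$. Under Condition 1, the output equals $\mathcal R_\alpha$ with probability tending to one.*

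*(ii) For each fixed $\gamma$, there is $c=c(q,\gamma)>0$ with the following property. For every $m$ and every $\ell\ge1$ with $\nu\ell^{10}\le c$,*
$$
\mathbb P\{\tau_\alpha(X)\ge e^{-\ell}\text{ and Algorithm 2 does not return }\mathcal R_\alpha\}\le r\ell^{19}/c.
$$

Part (ii) covers signal fractions that do not tend to zero.

**Corollary 1.** *Fix $q$, $\gamma$ and $\mu>0$. There is $\pi_*>0$ for which the following holds. Suppose that every non-null mean satisfies $|\theta_j|\ge\mu$, that the fraction of non-nulls converges to some $\pi\in(0,\pi_*]$, and that $r\to0$. Then, with probability tending to one, Algorithm 2 returns $\mathcal R_\alpha$ and rejects at least a fixed positive fraction of the hypotheses. If the means are also bounded, BY rejects only $o_{\rm p}(m)$ hypotheses.*

**Remark 1.** There is no conflict with the examples of Dobriban (2026) and Lei (2026). Theorems 1 and 2 apply to those models too. They show that the excess FDR of BH is removed by the check and the slight change of level.

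## 4 Discussion

For sparse signals, protection against every Gaussian correlation matrix has no first-order cost in the level when the dependence turns out to be weak. To our knowledge, these are the first procedures with this property that use only the $z$-scores.

The results have three limitations. First, a large fraction of signals also inflates the mean square and triggers the fallback, so the question of Section 1.3 remains open for dense signals. Second, the constants and exponents are far from optimized. The FDR bounds hold for every $m$, but the check is passed with high probability only for extremely large $m$. The power results are therefore statements about what is possible, not a tuned method for practice. Third, the proof uses the randomization of the level, and we do not know whether it can be removed.

---

# Supplementary Material

Section A derives Theorems 1–3 and Corollary 1 from three lemmas. Section B proves the lemmas.

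## A Proofs of Theorems 1–3 and Corollary 1

If $\mathcal H_0$ is empty, the FDR is zero. Otherwise let $\lambda$ be the largest eigenvalue of $(\Sigma_{ij})_{i,j\in\mathcal H_0}$, and put
$$
\varepsilon=\lambda/m,\qquad \varepsilon(L)=\{\gamma/(4L)\}^7 .
$$

**Lemma 1.** *Let $0<a\le1/2$, $L\ge4$, $e^{-L}\le\min(a,\gamma)$ and $\alpha=ae^{-\gamma\xi}$. If $\varepsilon\le\varepsilon(L)$, then for every $\theta$,*
$$
\mathbb E\big[\mathrm{FDP}(\mathcal R_\alpha)\,I\{\tau_\alpha(X)\ge e^{-L}\}\big]\le(1+3\gamma)a.
$$

**Lemma 2.** *For every $\theta$, $\Sigma$ and $L\ge4$, with $\eta=\eta(L)$, we have $\mathbb P(D_L\le\eta)\le5(\eta/\varepsilon)^{1/2}+\eta$.*

**Lemma 3.** *Let $L\ge4$, with $\eta$ and $b$ as in Section 2.2. If $4b^2\nu\le\eta$, then $\mathbb P(D_L>\eta)\le8rb^4/\eta^2$.*

We will also use the following consequence of Lemma 2. Since $\{\eta(L)/\varepsilon(L)\}^{1/2}=\gamma q/(4L)$ and $\eta(L)\le\gamma q/(4L)$,
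$$
\varepsilon>\varepsilon(L)\quad\Longrightarrow\quad \mathbb P\{D_L\le\eta(L)\}\le\frac{3\gamma q}{2L}.\tag{S.1}
$$

### A.1 Proof of Theorem 1

Put $a=(1-5\gamma)qH/(H+1)$, so that $\alpha=ae^{-\gamma\xi}\ge q/5$. We consider two cases.

*Case (i): $\varepsilon>\varepsilon(L_*)$.* Apply (3) conditionally on $\xi$, and use (S.1). This gives
$$
\mathrm{FDR}\le\mathbb P\{D_{L_*}\le\eta(L_*)\}+\mathbb E\{\mathrm{FDP}(\mathcal R_{\alpha/H})\}\le\gamma q+a\le q.
$$

*Case (ii): $\varepsilon\le\varepsilon(L_*)$.* By (2), a nonzero value of $\tau_\alpha(X)$ or $\tau_{\alpha/H}(X)$ is at least $\alpha/(Hm)$. Moreover
$$
\frac{\alpha}{Hm}\ge\frac{q}{5m^2}\ge e^{-L_*}.
$$
The indicator in Lemma 1 with $L=L_*$ can therefore be dropped. Applying that lemma with $a$ and with $a/H$ gives
$$
\mathrm{FDR}\le\mathbb E\{\mathrm{FDP}(\mathcal R_\alpha)\}+\mathbb E\{\mathrm{FDP}(\mathcal R_{\alpha/H})\}\le(1+3\gamma)(a+a/H)=(1+3\gamma)(1-5\gamma)q\le q.\qquad\square
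$$

### A.2 Proof of Theorem 2

Let $\mathcal L_1=\{L\in\mathcal L:\varepsilon\le\varepsilon(L)\}$, and let $L'$ be its largest element. If Step 2 succeeds with some $L\in\mathcal L_1$, then $\tau_\alpha(X)\ge e^{-L'}$. Hence the FDP of the output is at most
$$
\mathrm{FDP}(\mathcal R_\alpha)I\{\tau_\alpha(X)\ge e^{-L'}\}+\sum_{L\in\mathcal L\setminus\mathcal L_1}I\{D_L\le\eta(L)\}+\mathrm{FDP}(\mathcal R_{\gamma q/H}),
$$
where the first term is omitted if $\mathcal L_1$ is empty.

By Lemma 1, the first term has expectation at most $(1+3\gamma)(1-5\gamma)q\le(1-2\gamma)q$. By (S.1), the second has expectation at most $3\gamma q/L_0\le\gamma q$. By (3), the third has expectation at most $\gamma q$. The three bounds add up to $q$. $\square$

### A.3 Proof of Theorem 3

(i) We have $\alpha/q\to1$ because $\gamma\to0$ and $H\to\infty$. The containment follows from $\mathcal R_{\alpha/H}\subseteq\mathcal R_\alpha$.

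At depth $L_*$ we have $\eta\asymp(\log m\cdot\log\log m)^{-9}$ and $b^2\asymp\log\log m$. Under Condition 1, it follows that $b^2\nu/\eta\to0$ and $rb^4/\eta^2\to0$. By Lemma 3, the check is passed with probability tending to one.

(ii) Every nonzero threshold is at least $e^{-L_*}$, so we may assume $\ell\le L_*$. Let $L$ be the smallest element of $\mathcal L$ with $L\ge\ell$. Then $L\le\max(L_0,2\ell)$. Consequently
$$
b^2/\eta\le C\ell^{10},\qquad b^4/\eta^2\le C\ell^{19},
$$
for a constant $C$ depending only on $q$ and $\gamma$.

If $\tau_\alpha(X)\ge e^{-\ell}$ and the check at depth $L$ is passed, Algorithm 2 returns $\mathcal R_\alpha$. The claim now follows from Lemma 3 with $c=1/(8C)$. $\square$

### A.4 Proof of Corollary 1

Put $z=\mu/2+\mu^{-1}\log\{10/(\pi q)\}$ and $t=G(z)$. For a non-null index $j$,
$$
\mathbb P(p_j\le t)\ge\int_z^\infty\phi(x-\mu)\,dx\ge\tfrac12e^{\mu z-\mu^2/2}\,t=\frac{5t}{\pi q}.
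$$
Since $\alpha\ge2q/5$, this gives $\alpha\,\mathbb E\{N(t;X)\}/m\ge\{2+o(1)\}t$, uniformly in $\xi$.

By Gebelein's inequality, stated in Section B.3, $\mathrm{Var}\{N(t;X)/m\}\le r\to0$. Hence $\tau_\alpha(X)\ge t$ with probability tending to one. On that event $|\mathcal R_\alpha|\ge mt$ by (2).

As $\pi\to0$ we have $\ell:=\log(1/t)=O\{\log^2(1/\pi)\}$. Thus $\pi\ell^{10}<c$ for all $\pi\le\pi_*$ when $\pi_*$ is small enough. Theorem 3(ii) then applies for large $m$.

Finally, BY rejects at most $N(q/H;X)$ hypotheses. This count has expectation $o(m)$ when the means are bounded. $\square$

## B Proofs of Lemmas 1–3

### B.1 Proof of Lemma 1

Set
$$
\kappa=\frac{\gamma^2}{3L},\qquad\delta=\frac{\kappa}{8L},\qquad\beta=\alpha e^{-3\kappa}.
$$
The proof has four steps.

- **Step 1** writes the FDR as an average of integrals along lines.
- **Step 2** shows that few nulls are strongly correlated with an appreciable share of the small $p$-values.
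- **Step 3** bounds the BH threshold along the line of any other null between two monotone functions.
- **Step 4** averages over $\xi$ to close the gap between these functions.

#### Step 1: Reduction to lines

Fix $i\in\mathcal H_0$, and let $\Sigma_i$ be the $i$th column of $\Sigma$. The vector $W=X-\Sigma_iX_i$ is independent of $X_i\sim N(0,1)$. Put $x(s)=W+\Sigma_is$. Then $x_i(s)=s$ and $x(X_i)=X$. Define
$$
Y_i=\int_{\mathbb R}\frac{I\big[\max\{G(|s|),e^{-L}\}\le\tau_\alpha(x(s))\big]}{\tau_\alpha(x(s))}\,\phi(s)\,ds,
$$
with $0/0=0$. By (2), $|\mathcal R_\alpha|=m\tau_\alpha(X)/\alpha$. Therefore
$$
\mathbb E\big[\mathrm{FDP}(\mathcal R_\alpha)I\{\tau_\alpha(X)\ge e^{-L}\}\big]=\frac1m\sum_{i\in\mathcal H_0}\mathbb E(\alpha Y_i)\le\frac am\sum_{i\in\mathcal H_0}\mathbb E(Y_i).\tag{S.2}
$$

We record three facts about $Y_i$.

First, the integrand vanishes for $|s|<z_a$, and
$$
Y_i\le\int_0^a\frac{dp}{\max(p,e^{-L})}\le1+L.\tag{S.3}
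$$

Second, by (1), the range $|s|>2\sqrt L$ contributes at most $e^LG(2\sqrt L)\le e^{-L}\le\gamma$.

Third, $Y_i$ is a function of $(W,\xi)$, so it is independent of $p_i$. Hence
$$
\mathbb E(Y_i)=\mathbb E(Y_i\mid p_i>a),\qquad\mathbb P(p_i>a)\ge1/2.\tag{S.4}
$$

#### Step 2: Counting influential neighbours

Define
$$
M_i(t)=\#\{j:|\Sigma_{ij}|>\delta,\ p_j\le t\},\qquad
\Lambda_i=\sup\Big\{\frac{\beta M_i(t)}{mt}:\max\{\tau_\beta(X),e^{-L}\}\le t\le1\Big\}.
$$

Fix any $j\in[m]$, null or not, and let $v=(\Sigma_{ij})_{i\in\mathcal H_0}$. By the Cauchy–Schwarz inequality,
$$
|v|^2=\mathrm{Cov}\Big(\sum_{i\in\mathcal H_0}v_iX_i,\ X_j\Big)\le\lambda^{1/2}|v|.
$$
Thus $|v|^2\le\lambda$, and at most $\lambda/\delta^2$ nulls $i$ satisfy $|\Sigma_{ij}|>\delta$. Together with (2), this gives
$$
\sum_{i\in\mathcal H_0}\frac{\beta M_i(t)}{mt}\le\frac{\lambda}{\delta^2}\cdot\frac{\beta N(t;X)}{mt}\le\frac\lambda{\delta^2}\qquad\text{for all }t>0\text{ with }t\ge\tau_\beta(X).
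$$

Each $t$ in the definition of $\Lambda_i$ satisfies $e^{-k-1}<t\le e^{-k}$ for an integer $k$ with $0\le k\le L$ and $e^{-k}\ge\tau_\beta(X)$. Since $M_i$ is nondecreasing, summing the last display over these grid points yields
$$
\sum_{i\in\mathcal H_0}\Lambda_i\le e(1+L)\lambda/\delta^2.
$$
By Markov's inequality and (S.4),
$$
\sum_{i\in\mathcal H_0}\mathbb P(\Lambda_i>\kappa\mid p_i>a)\le\frac{2e(1+L)\lambda}{\delta^2\kappa}.\tag{S.5}
$$

#### Step 3: Monotone bounds on the threshold

From now on we work on the event $\{p_i>a\}$. On this event $|X_i|<z_a\le\sqrt{2L}$.

For $|s|\ge z_a$, let $\bar x(s)$ be the vector with coordinates $\max\{|X_j|,|x_j(s)|\}$. Since $u\mapsto|x_j(u)|$ is convex, $\bar x_j(s)$ is the maximum of $|x_j(u)|$ over $u$ between $X_i$ and $s$. It is therefore nondecreasing in $|s|$ on each of the half-lines $s\ge z_a$ and $s\le-z_a$. For a level $\omega\in(0,a]$, put
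$$
T_\omega(s)=\max\{\tau_\omega(\bar x(s)),e^{-L}\}.
$$
This function is nondecreasing in $\omega$, and nondecreasing in $|s|$ on each half-line.

We claim that, if $\Lambda_i\le\kappa$ and $z_a\le|s|\le2\sqrt L$, then
$$
T_\beta(s)\le\max\{\tau_\alpha(x(s)),e^{-L}\}\le T_\alpha(s).\tag{S.6}
$$

The upper bound holds because $|x_j(s)|\le\bar x_j(s)$ for every $j$.

For the lower bound, let $t=\tau_\beta(\bar x(s))$. We may assume $t>e^{-L}$. Since $\bar x_j(s)\ge|X_j|$ for every $j$, we have $t\ge\tau_\beta(X)$. Hence $M_i(t)\le\kappa mt/\beta$. Also $N(t;\bar x(s))=mt/\beta$ by (2).

Consider an index $j$ that is counted by $N(t;\bar x(s))$ but not by $M_i(t)$. Either $|x_j(s)|\ge z_t$, or $|X_j|\ge z_t$ and $|\Sigma_{ij}|\le\delta$. Since $|s-X_i|\le4\sqrt L$, in both cases
$$
|x_j(s)|\ge z_t-4\delta\sqrt L .
$$
Now $z_t\le\sqrt{2L}$ and $L\ge4$, so (1) gives
$$
G(|x_j(s)|)\le t\exp\{4\delta\sqrt L(\sqrt{2L}+1)\}\le te^{8\delta L}=te^\kappa .
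$$
It follows that
$$
N(te^\kappa;x(s))\ge(1-\kappa)\frac{mt}\beta\ge e^{-2\kappa}\frac{mt}{\beta}=\frac{m\,te^\kappa}{\alpha}.
$$
Thus $\tau_\alpha(x(s))\ge te^\kappa\ge t$, which proves (S.6).

#### Step 4: Averaging over the level

Combine (S.3), (S.6) and the bound for $|s|>2\sqrt L$. Substituting $p=G(|s|)$ on each half-line gives
$$
Y_i\le\tfrac12(J^++J^-)+\gamma+(1+L)I(\Lambda_i>\kappa),\tag{S.7}
$$
where
$$
J^\pm=\int_0^a\frac{I\{p\le T_\alpha(\pm z_p)\}}{\max\{p,T_\beta(\pm z_p)\}}\,dp .
$$

Fix one sign, and define
$$
\pi_\omega=\sup\{p\in(0,a]:p\le T_\omega(\pm z_p)\}.
$$
The function $\omega\mapsto\pi_\omega$ is nondecreasing, takes values in $[e^{-L},a]$, and does not depend on $\xi$.

The map $p\mapsto T_\beta(\pm z_p)$ is nonincreasing, so $T_\beta(\pm z_p)\ge\pi_\beta$ for every $p<\pi_\beta$. The numerator in $J^\pm$ vanishes for $p>\pi_\alpha$. Therefore
$$
J^\pm\le\int_0^{\pi_\beta}\frac{dp}{\pi_\beta}+\int_{\pi_\beta}^{\pi_\alpha}\frac{dp}p=1+\log\pi_\alpha-\log\pi_\beta .
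$$

Let $f(u)=\log\pi_{e^u}$, which takes values in $[-L,0]$, and put $u_0=\log a$. Given $X$, the variable $\log\alpha$ is uniform on $[u_0-\gamma,u_0]$, and $\log\beta=\log\alpha-3\kappa$. Hence
$$
\mathbb E(\log\pi_\alpha-\log\pi_\beta\mid X)=\frac1\gamma\bigg(\int_{u_0-3\kappa}^{u_0}f-\int_{u_0-\gamma-3\kappa}^{u_0-\gamma}f\bigg)\le\frac{3\kappa L}\gamma=\gamma .
$$
So $\mathbb E(J^\pm\mid X)\le1+\gamma$ on $\{p_i>a\}$.

Inserting (S.4), (S.5) and (S.7) into (S.2), we obtain the bound
$$
a\bigg\{1+2\gamma+\frac{2e(1+L)^2}{\delta^2\kappa}\,\varepsilon\bigg\}.
$$
Finally, $\delta^2\kappa=\gamma^6/(1728L^5)$ and $(1+L)^2\le25L^2/16$. Since $5400e<4^7$, the coefficient of $\varepsilon$ is at most $\gamma(4L/\gamma)^7=\gamma/\varepsilon(L)$. The hypothesis $\varepsilon\le\varepsilon(L)$ completes the proof. $\square$

### B.2 Proof of Lemma 2

Write $Z=X-\theta$, and define
$$
\mathcal J=\{j:|\theta_j|\le2b\},\qquad Q=\frac1m\sum_{j\in\mathcal J}X_j^2,\qquad S=\frac1m\sum_{j=1}^mZ_j^2I(|Z_j|>b).
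$$
The set $\mathcal J$ is deterministic and contains $\mathcal H_0$.

We first compare $Q$ with the truncated mean square in $D_L$. The two differ only through indices of the following two kinds.

- If $j\in\mathcal J$ and $|X_j|>b$, then $X_j^2\le9b^2+9Z_j^2I(|Z_j|>b)$.
- If $j\notin\mathcal J$ and $|X_j|\le b$, then $|Z_j|>b$, so $X_j^2\le Z_j^2I(|Z_j|>b)$.

It follows that $|Q-1|\le9D_L+9S$.

Next, since $\eta<10^{-10}$,
$$
\mathbb E(S)=2b\phi(b)+G(b)\le(b+1)\eta^3\le\eta^2 .
$$
Thus $\mathbb P(S>\eta)\le\eta$, and
$$
\mathbb P(D_L\le\eta)\le\mathbb P(|Q-1|\le18\eta)+\eta.\tag{S.8}
$$

The covariance matrix of $m^{-1/2}(X_j)_{j\in\mathcal J}$ has largest eigenvalue at least $\varepsilon$, because $\mathcal H_0\subseteq\mathcal J$. Diagonalizing it gives $Q=U^2+Q'$. Here $U$ is normal with some mean and with variance at least $\varepsilon$, and $Q'$ is independent of $U$.

For any interval $\mathcal I$ of length $36\eta$, the set $\{u:u^2\in\mathcal I\}$ has Lebesgue measure at most $12\sqrt\eta$. The density of $U$ is at most $\phi(0)\varepsilon^{-1/2}$. Conditioning on $Q'$, we obtain
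$$
\mathbb P(|Q-1|\le18\eta)\le12\phi(0)(\eta/\varepsilon)^{1/2}\le5(\eta/\varepsilon)^{1/2}.
$$
Together with (S.8), this proves the lemma. $\square$

### B.3 Proof of Lemma 3

Write $D_L=|A-1|+B$, where
$$
A=\frac1m\sum_{j=1}^mX_j^2I(|X_j|\le b),\qquad B=\frac{b^2}m\sum_{j=1}^mI(|X_j|>b).
$$

We first bound the means. Let
$$
d_j=\big|\mathbb E\{X_j^2I(|X_j|\le b)\}-1\big|+b^2\,\mathbb P(|X_j|>b).
$$
If $|\theta_j|>1$, then $d_j\le b^2+1$. If $|\theta_j|\le1$, then with $Z_j=X_j-\theta_j$,
$$
d_j\le\theta_j^2+2\mathbb E\{X_j^2I(|X_j|>b)\}\le\theta_j^2+8\mathbb E\{Z_j^2I(|Z_j|>b-1)\}\le\theta_j^2+8be^{-(b-1)^2/2}\le\theta_j^2+\eta^2 .
$$
The last step uses $\eta<10^{-10}$, which gives $(b-1)^2\ge5b^2/6$ and $8b\sqrt\eta\le1$. Averaging over $j$ and using $4b^2\nu\le\eta$,
$$
|\mathbb E(A)-1|+\mathbb E(B)\le(b^2+1)\nu+\eta^2\le\eta/2 .
$$

We next bound the fluctuations. Gebelein's (1941) inequality states that, for jointly normal $X_i,X_j$ with correlation $\Sigma_{ij}$ and square-integrable functions $g$ and $h$,
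$$
|\mathrm{Cov}\{g(X_i),h(X_j)\}|\le|\Sigma_{ij}|\,\big[\mathrm{Var}\{g(X_i)\}\,\mathrm{Var}\{h(X_j)\}\big]^{1/2}.
$$
Both $A$ and $B$ are averages of functions with values in $[0,b^2]$. Each therefore has variance at most $rb^4/4$.

If $D_L>\eta$, then $A$ or $B$ deviates from its mean by more than $\eta/4$. By Chebyshev's inequality, this has probability at most $8rb^4/\eta^2$. $\square$
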